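\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,amscd}

\numberwithin{equation}{section}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem*{thm*}{Theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbb M}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{A Direct Proof of the Freeness Theorem for $RO(\Z/2)$-graded Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Kronholm's theorem that a connected, finite
dimensional $\Rep(\Z/2)$-complex has free $RO(\Z/2)$-graded cohomology
with $\underline{\Z/2}$ coefficients. Free generators are obtained by
lifting a basis of singular cohomology to the lowest possible weights.
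No attaching map is examined, and no structure theorem for modules or
chain complexes is used.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The mod $2$ singular cohomology of a space has a basis because $\Z/2$
is a field. When the group $\Z/2$ acts, the field is replaced by the
bigraded ring $\M=H^{*,*}(pt;\underline{\Z/2})$, which is not even
Noetherian, and the existence of a basis becomes a real question.

For $\Z/p$-complexes made of even dimensional representation cells,
freeness in homology is a theorem of Ferland and Lewis \cite{FL}.
Kronholm \cite{Kro} found that for the group $\Z/2$ and constant mod
$2$ coefficients, cells of every dimension can be allowed. The purpose
of this paper is to prove his theorem directly. His hypothesis of local
finiteness will not be needed.

\begin{thm*}
Let $X$ be a connected, finite dimensional $\Rep(\Z/2)$-complex. Then
$H^{*,*}(X;\underline{\Z/2})$ is a free module over
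$H^{*,*}(pt;\underline{\Z/2})$.
\end{thm*}

The argument in \cite{Kro} adds one cell at a time and follows the
generators as their weights shift. Hogle and May \cite{HM} found a gap
in the inductive step and closed it using the structure theorem of
\cite{May}. That theorem rests in turn on the self-injectivity of $\M$,
a Toda bracket, and the classification of modules over a graded
principal ideal domain. Dugger, Hazel, and May \cite{DHM} deduce
freeness from their splitting theorem for perfect complexes of
$\underline{\Z/2}$-modules, and they credit a referee with a short
proof by localization.

The proof below needs only the cohomology of the two orbits and the
forgetful long exact sequence. Filter the singular cohomology of $X$ by
the weights to which classes lift, and lift a basis adapted to this
filtration. The lifts define a map from a free $\M$-module to
$H^{*,*}(X)$, and their minimality forces the class $\rho$ to act
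bijectively on its kernel and cokernel. But every class of weight $-1$
is killed by a power of $\rho$, so the kernel and cokernel vanish.

Several of the ingredients are known. Lemma \ref{lem:torsion} is a form
of the localization theorem; see \cite[Lemma 4.3]{May}. Lemma
\ref{lem:lift} amounts to saying that $X$ is equivariantly formal. For
finite complexes, the structure theorem is known to turn this property
into freeness; see \cite[Section 3]{HM} and \cite{SFO}. Lifting a
singular basis is the method of the Leray--Hirsch theorem; compare the
treatment of conjugation spaces in \cite{PRS}. Finally, the adapted
basis was suggested by the analogy between $H\underline{\Z/2}$-modules
and sheaves on the projective line, which appears in the introduction
of \cite{DHM} along with an outline, due to D.~Wilson, of a
classification by way of the Tate square. The contribution here is the
proof of Theorem \ref{thm:basis}, which replaces these classification
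results with one comparison of exact sequences.

Section \ref{sec:prelim} fixes notation and states the standard facts
that are used. Section \ref{sec:free} contains the proof. Section
\ref{sec:apps} applies it to Grassmann manifolds and recovers the
extension to complexes of finite type from \cite{HM}.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $G=\Z/2$. Equivariant cohomology is unreduced and has
coefficients in the constant Mackey functor $\underline{\Z/2}$, and
$H^*_{\sing}$ is singular cohomology with $\Z/2$ coefficients. A general
reference is \cite{Alaska}. Write $\R^{p,q}$ for the sum of $p-q$
trivial lines and $q$ sign lines. A class in $H^{p,q}$ has
\textbf{dimension} $p$ and \textbf{weight} $q$.

A \textbf{$\Rep(G)$-complex} is a $G$-space $X=\bigcup X^{(n)}$ in which
$X^{(0)}$ is a disjoint union of orbits and $X^{(n)}$ is formed from
$X^{(n-1)}$ by attaching disks $D(\R^{n,b})$ along equivariant maps of
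their boundaries. Put $X^{(n)}=\emptyset$ for $n<0$. The disk
$D(\R^{a,b})$ is called an \textbf{$(a,b)$-cell}, and $a-b\geq 0$ is its
\textbf{fixed-set dimension}.

Connectedness serves only to remove free orbits from $X^{(0)}$. The ends
of a $1$-cell either are both fixed or form a single orbit. So if $X$ is
connected and $X^{(0)}$ contains a free orbit, then $X^{(0)}$ is that
orbit, and its two points are joined by a $(1,1)$-cell. Collapsing this
equivariantly contractible cell does not change the $G$-homotopy type.
\emph{From now on all $0$-cells are assumed to be fixed}, and $X$ need
not be connected.

The cohomology of the orbits is as follows; see \cite{Car}, \cite{Dug},
or \cite[Section 2]{May}. The group $\M^{p,q}=H^{p,q}(pt)$ is $\Z/2$ in
the \textbf{top cone} $0\leq p\leq q$ and in the \textbf{bottom cone}
$q+2\leq p\leq 0$, and is zero elsewhere. In particular,
$\M^{*,-1}=0$. The top cone is the polynomial ring on
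$\rho\in\M^{1,1}$ and $\tau\in\M^{0,1}$. Every element of the bottom
cone is divisible by $\rho$ and is \textbf{$\rho$-torsion}, meaning that
some power of $\rho$ kills it. For the free orbit,
$H^{*,*}(G)=\Z/2[t^{\pm1}]$ with $t$ in bidegree $(0,1)$. Here $\tau$
acts as $t$ and $\rho$ acts as zero.

By the wedge and suspension axioms, there is an $\M$-linear
identification
\[
H^{p,q}(X^{(a)},X^{(a-1)})=\prod \M^{p-a,\,q-b},
\]
with one factor for each $(a,b)$-cell of dimension $a$. This factor lies
in the top cone only if $a\leq p$. It lies in the bottom cone exactly
when
\begin{equation}\label{eq:bottom}
a\geq p \quad\text{and}\quad a-b\leq p-q-2 .
\end{equation}
Call the bidegree $(p,q)$ \textbf{clear} if no cell of $X$ satisfies
\eqref{eq:bottom}. Since $a-b\geq0$, \emph{every bidegree with
$q\geq p-1$ is clear}.

Let $\psi\colon H^{p,q}(X)\to H^p_{\sing}(X)$ be the forgetful map. It
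is multiplicative, with $\psi(\tau)=1$ and $\psi(\rho)=0$. The cofiber
sequence $G_+\to S^{0,0}\to S^{1,1}$ gives, for every $G$-pair $(X,A)$,
the natural \textbf{forgetful long exact sequence} of \cite{AM} (see
also \cite[Section 3]{May}):
\begin{equation}\label{eq:forget}
\cdots\xrightarrow{\rho} H^{p,q+1}(X,A)\xrightarrow{\psi}
H^p_{\sing}(X,A)\xrightarrow{\delta} H^{p,q}(X,A)
\xrightarrow{\rho}\cdots .
\end{equation}
When $A$ is empty and all bidegrees are taken together, the singular
terms assemble to $H^{*,*}(G\times X)=H^*_{\sing}(X)[t^{\pm1}]$, and
$\psi$ becomes the map $\Psi(x)=\psi(x)t^q$, where $q$ is the weight of
$x$. For a point, the image of $\Psi$ is $\Z/2[t]$.

This sequence is the long exact sequence of the pair
$(D(\R^{1,1}),S(\R^{1,1}))\times X$. Hence the external product with a
homogeneous class $x\in H^{*,*}(X)$ maps the sequence of a point to the
sequence of $X$, commuting with $\rho$, $\Psi$, and $\delta$. It sends
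$m\in\M$ to $mx$ and sends $t^k$ to $t^k\Psi(x)$.

\section{The Freeness Theorem}
\label{sec:free}

The first lemma shows that singular classes lift once the weight is high
enough.

\begin{lem}\label{lem:lift}
Let $X$ be a finite dimensional $\Rep(G)$-complex and let $(p,q)$ be
clear. Then $\psi\colon H^{p,q+1}(X)\to H^p_{\sing}(X)$ is onto, and
$\rho$ is injective on $H^{p,q}(X)$.
\end{lem}

\begin{proof}
By \eqref{eq:forget} the two conclusions are equivalent, and the same is
true for pairs. Cells of dimension greater than $p$ contribute nothing
in bidegree $(p,q)$, so $H^{p,q}(X,X^{(p)})=0$ by induction on the
skeleta. Thus $H^{p,q}(X,X^{(p-1)})$ embeds in
$H^{p,q}(X^{(p)},X^{(p-1)})$. The nonzero factors of the latter group
lie in top cones, where $\rho$ is injective. So both conclusions hold
for the pair $(X,X^{(p-1)})$. Since $H^p_{\sing}(X,X^{(p-1)})$ maps onto
$H^p_{\sing}(X)$, the map $\psi$ is onto for $X$ as well.
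\end{proof}

The second lemma uses the empty row between the two cones of $\M$.

\begin{lem}\label{lem:torsion}
If $X$ is a finite dimensional $\Rep(G)$-complex, then every class in
$H^{*,-1}(X)$ is $\rho$-torsion.
\end{lem}

\begin{proof}
The fixed set $X^G$ is built in finitely many stages from disks with
trivial action. Since $\M^{*,-1}=0$, it follows that $H^{*,-1}(X^G)=0$.
So every class in $H^{*,-1}(X)$ comes from $H^{*,*}(X,X^G)$.

The space $X$ is built from $X^G$ in finitely many stages by attaching
free cells $G\times D^k$. Indeed, in an $(a,b)$-cell and for
$1\leq j\leq b$, the points whose last nonzero sign coordinate is the
$j$th one form two half-disks interchanged by $G$; attach these in order
of $a$ and then of $j$. The relative cohomology of each stage is a
product of shifted copies of $H^{*,*}(G)$, and so is killed by $\rho$.
If there are $N$ stages, then $\rho^N$ kills $H^{*,*}(X,X^G)$.
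\end{proof}

For a $G$-space $X$, put
\[
W^p_q=\psi\bigl(H^{p,q}(X)\bigr)\subseteq H^p_{\sing}(X).
\]
Since $\psi(\tau x)=\psi(x)$, these subspaces increase with $q$.

\begin{thm}\label{thm:basis}
Let $X$ be a $G$-space such that
\begin{enumerate}
\item $W^p_{-1}=0$ and $W^p_p=H^p_{\sing}(X)$ for every $p\geq0$, and
\item every class in $H^{*,-1}(X)$ is $\rho$-torsion.
\end{enumerate}
For each $0\leq q\leq p$, choose classes in $H^{p,q}(X)$ that $\psi$
carries to a basis of $W^p_q/W^p_{q-1}$. Together these classes form a
basis of the $\M$-module $H^{*,*}(X)$.
\end{thm}

\begin{proof}
Call the chosen classes $x_i$, and let $q_i\geq0$ be their weights. By
(1), the classes $\psi(x_i)$ form a basis of $H^*_{\sing}(X)$, and those
with $q_i\leq q$ span $W^*_q$.

Write $H=H^{*,*}(X)$. Let $P=\bigoplus_i\M e_i$ be free on generators
$e_i$ in the bidegrees of the $x_i$, and define $f\colon P\to H$ by
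$f(e_i)=x_i$. Take one copy of the forgetful sequence of a point for
each $i$, and map it to the sequence of $X$ by multiplying with $x_i$.
This gives a commutative diagram with exact rows
\[
\begin{CD}
P @>{\rho}>> P @>{\Psi}>> \bigoplus_i \Z/2[t^{\pm1}]e_i
  @>{\delta}>> P @>{\rho}>> P\\
@VV{f}V @VV{f}V @VV{g}V @VV{f}V @VV{f}V\\
H @>{\rho}>> H @>{\Psi}>> H^*_{\sing}(X)[t^{\pm1}]
  @>{\delta}>> H @>{\rho}>> H
\end{CD}
\]
in which $g(t^ke_i)=\psi(x_i)t^{q_i+k}$. The map $g$ is bijective
because the $\psi(x_i)$ form a basis. It carries the image
$\bigoplus_i\Z/2[t]e_i$ of the upper $\Psi$ onto the span of the
$\psi(x_i)t^q$ with $q\geq q_i$. This span is $\bigoplus_q W^*_q\,t^q$,
the image of the lower $\Psi$. In each row $\coker\rho\cong\im\Psi$ and
$\ker\rho\cong\coker\Psi$. Therefore \emph{$f$ induces isomorphisms on
$\ker\rho$ and on $\coker\rho$}.

This condition is symmetric in $f$ and $\rho$. Indeed, it says that $f$
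is a quasi-isomorphism from the two-term complex
$P\xrightarrow{\rho}P$ to $H\xrightarrow{\rho}H$, that is, that the
mapping cone
\[
0\longrightarrow P\xrightarrow{\ (\rho,\,f)\ }P\oplus H
\xrightarrow{\ f+\rho\ }H\longrightarrow0
\]
is exact. The same complex is the mapping cone of $\rho$ acting on
$P\xrightarrow{f}H$. Therefore \emph{$\rho$ acts bijectively on $\ker f$
and on $\coker f$}.

Every class of weight $-1$ in $H$ is $\rho$-torsion by (2). The same
holds in $P$, since $q_i\geq0$ forces all coefficients of such a class
into the bottom cone. Hence $\ker f$ and $\coker f$ vanish in weight
$-1$. Multiplication by $\rho$ identifies each of their weights with the
next, so they vanish in all weights. Thus $f$ is an isomorphism.
\end{proof}

\begin{thm}[Freeness Theorem]\label{thm:free}
A finite dimensional $\Rep(G)$-complex $X$ satisfies the hypotheses of
Theorem \ref{thm:basis}. In particular, $H^{*,*}(X)$ is a free
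$\M$-module.
\end{thm}

\begin{proof}
Hypothesis (2) is Lemma \ref{lem:torsion}. Let $p\geq0$. Lemma
\ref{lem:lift} in the clear bidegree $(p,p-1)$ gives
$W^p_p=H^p_{\sing}(X)$. If $x\in H^{p,-1}(X)$, then
$\tau^px\in H^{p,p-1}(X)$ is $\rho$-torsion by Lemma \ref{lem:torsion}.
All of the bidegrees $(p+j,p-1+j)$ are clear, so $\tau^px=0$ by Lemma
\ref{lem:lift}. Hence $\psi(x)=\psi(\tau^px)=0$, and $W^p_{-1}=0$.
\end{proof}

With the reduction to fixed $0$-cells made in Section \ref{sec:prelim},
this proves the theorem of the introduction.

\section{Grassmann Manifolds and Complexes of Finite Type}
\label{sec:apps}

The basis just constructed has $\dim W^p_q/W^p_{q-1}$ elements in
bidegree $(p,q)$, and so has $\dim H^p_{\sing}(X)$ elements in dimension
$p$. The Schubert cells make the Grassmann manifold $G_n(\R^{u,v})$ a
$\Rep(G)$-complex \cite[Section 4]{Kro}, and they index a basis of its
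mod $2$ singular cohomology. This recovers another result of \cite{Kro}.

\begin{cor}
The $\M$-module $H^{*,*}(G_n(\R^{u,v}))$ has a basis containing one
class of dimension $p$ for each Schubert cell of dimension $p$.
\end{cor}

A $\Rep(G)$-complex has \textbf{finite type} if it has finitely many
cells of each fixed-set dimension. An example is the space of lines in
$(\R^{2,1})^\infty$, whose cells have bidegrees $(n,\lceil n/2\rceil)$.
Hogle and May \cite{HM} proved freeness for these complexes, and showed
that finiteness in each topological dimension is not enough. Their
theorem also follows from the argument above.

\begin{thm}
If $X$ is a $\Rep(G)$-complex of finite type, then $H^{*,*}(X)$ is a
free $\M$-module.
\end{thm}

\begin{proof}
An $(a,b)$-cell contributes to bidegree $(p,q)$ only if $a\leq p$ or
$a-b\leq p-q-2$, and only finitely many cells satisfy either condition.
So in each bidegree the tower $H^{p,q}(X^{(n)})$ is eventually constant,
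and the Milnor sequence gives $H^{p,q}(X)\cong H^{p,q}(X^{(n)})$ for all
large $n$. The same is true of $H^p_{\sing}$. Thus hypothesis (1) of
Theorem \ref{thm:basis} passes from the skeleta to $X$.

For (2), let $x\in H^{p,-1}(X)$. Choose $k\geq0$ so that every cell of
fixed-set dimension at most $p-1$ has dimension less than $p+k$. By
\eqref{eq:bottom}, the bidegrees $(p+j,j-1)$ with $j\geq k$ are clear.
The restriction of $\rho^kx$ to any skeleton is $\rho$-torsion by Lemma
\ref{lem:torsion}, and hence is zero by Lemma \ref{lem:lift}. Therefore
$\rho^kx=0$, and Theorem \ref{thm:basis} applies.
\end{proof}

\end{document}
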